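\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FM}{\mathcal{F}^{MAX}}
\newcommand{\GM}{\mathcal{G}^{MAX}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\title[Isometries of combinatorial spaces: a short proof]{Isometries of combinatorial Banach spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04, 46B45, 03E05}
\keywords{combinatorial spaces, regular families, signed permutations, isometric reflections}

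\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brech, Ferenczi and Tcaciuc that an isometry between the duals of two combinatorial spaces is a signed permutation of the coordinate functionals. The argument has no case distinctions and is the same for real and complex scalars. It also applies to the larger class of families considered by Brech and Pi\~na, and answers their question on weak$^*$ continuity.
\end{abstract}

\maketitle

\section{Introduction}

The only isometries of $c_0$ and of $\ell_p$, $1\leq p<\infty$, $p\neq 2$, are the obvious ones: they rearrange the unit vectors and multiply them by signs (see \cite[Theorem 2.f.14]{lt}). Antunes, Beanland and Chu \cite{abc} found that on the real Schreier spaces of finite order only the signs remain. Brech, Ferenczi and Tcaciuc \cite{bft} then described the isometries between the spaces given by arbitrary regular families, and between their duals. The aim of this note is to simplify the proof of their main theorem.

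Throughout, scalars are real or complex, a \emph{sign} is a scalar of modulus $1$, and isometries are linear and onto. To a family $\F$ of finite subsets of $\N$ containing the singletons one associates the norm
$$
\norm{x}=\sup_{F\in\F}\sum_{i\in F}|x(i)|
$$
on the space $c_{00}$ of finitely supported sequences. The completion is the \emph{combinatorial space} $X_\F$, with unit vectors $e_i$ and coordinate functionals $e_i^*$. The result in question is \cite[Theorem 10]{bft}, restated below as Theorem \ref{main}. It says that if $\F$ and $\G$ are regular (Definition \ref{regular}), then every isometry $T:X_\F^*\to X_\G^*$ is a \emph{signed permutation}: $Te_i^*=\theta_ie^*_{\pi(i)}$ for some signs $\theta_i$ and some permutation $\pi$ of $\N$. Weak$^*$ continuity of $T$ is not assumed.

The main difficulty is to show that the nonzero entries of the matrix of $T$ are signs. In \cite{bft} their moduli are first narrowed down to $1$ and $\frac12$. The value $\frac12$ is then excluded by cases, according to the sizes of the maximal sets and to the scalar field, and a disjointness argument finishes the proof. Brech and Pi\~na \cite[Theorem 7]{bp} avoid these cases when $T$ is an adjoint, by observing that $e_n^*$ is a weak$^*$ limit of extreme points of the dual ball. Their argument does not reach general isometries of the duals. Fakhoury \cite[Proposition 1.3]{fak} has another proof, which needs no spreading but works for complex scalars only and rests on the theory of Kalton and Wood \cite{kw}.

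Our proof, in Section \ref{secIsom}, starts from the observation that the $k$-th coordinate of $Tf$ depends only on the restriction of $f$ to the support of $T^{-1}e_k^*$ (Lemma \ref{local}). This support is finite, and on a finite set $e_n^*$ coincides with an extreme point. So every entry of the matrix is a coordinate of an extreme point, and the value $\frac12$ never comes up. One inequality then replaces the disjointness argument. The only results we quote are the Hahn--Banach, Banach--Alaoglu and Milman theorems. In particular, we do not need to know that $(e_i)$ is shrinking.

Several ingredients come from earlier work. The extreme points of the dual ball were described in \cite{gow,abc,bft}. Section \ref{secPrel} reproves the part that we need, using Milman's theorem as in \cite[Proposition 5]{bft}, where the idea is credited to J.~Lopez-Abad. Comparing $e_n^*$ with an extreme point is the idea of \cite{bp}. Lemma \ref{local} is an instance of the known fact that an isometric reflection is determined by the vector it reverses, see Skorik and Zaidenberg \cite[Remarks 2.2]{sz}, and a periodicity argument like ours appears in \cite[2.8]{sz}. Our contribution is to use this fact as a substitute for weak$^*$ continuity, together with the concluding inequality.

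\section{Preliminaries}\label{secPrel}

\subsection{Regular families}

All our families consist of finite sets and contain the singletons. We identify sets with their characteristic functions, and write $\FM$ for the collection of inclusion-maximal members of $\F$.

\begin{definition}\label{regular}
A family $\F$ on $\N$ is regular if it is
\begin{itemize}
\item hereditary: subsets of members of $\F$ are in $\F$;
\item compact: $\F$ is closed in $\{0,1\}^\N$;
\item spreading: $\sigma(F)\in\F$ whenever $F\in\F$ and $\sigma:F\to\N$ satisfies $\sigma(i)\geq i$ for all $i\in F$.
\end{itemize}
\end{definition}

\begin{lemma}\label{maximal}
Let $\F$ be regular, let $A\subseteq\N$ be finite and let $n\in A$. Then $F\cap A=\{n\}$ for some $F\in\FM$.
\end{lemma}

\begin{proof}
By compactness, $\F$ has no infinite strictly increasing sequence. So we may choose $F\in\F$ maximal subject to $F\cap A=\{n\}$. If $F\notin\FM$, then $F\cup\{j\}\in\F$ for some $j\notin F$. By spreading we may take $j\notin A\cup F$, contrary to the choice of $F$.
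\end{proof}

\subsection{Extreme points of the dual ball}

A functional $f\in X_\F^*$ is determined by its coordinates $f(i):=f(e_i)$, and we put $\supp f=\{i:f(i)\neq0\}$. We have $|f(i)|\leq\norm{f}$ and $\norm{e_i^*}=1$. Multiplying the coordinates by arbitrary signs is an isometry of $X_\F$, hence also of $X_\F^*$. We write $Ext(X_\F^*)$ for the set of extreme points of the unit ball of $X_\F^*$.

\begin{proposition}\label{extreme}
Let $\F$ be regular.
\begin{enumerate}[(a)]
\item Each $f\in Ext(X_\F^*)$ has finite support, and its nonzero coordinates are signs.
\item For each $n\in\N$ and each finite $A\subseteq\N$, some $f\in Ext(X_\F^*)$ agrees with $e_n^*$ on $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $M$ be the set of all $\sum_{i\in F}\theta_ie_i^*$, where $F\in\F$ and the $\theta_i$ are signs. Since $\norm{x}=\sup_{f\in M}\operatorname{Re}f(x)$ for $x\in X_\F$, the dual ball is the weak$^*$ closed convex hull of $M$, by Hahn--Banach. Also $M$ is weak$^*$ closed, being the preimage of the closed set $\F\subseteq\R^\N$ under $f\mapsto(|f(i)|)_i$. Thus both $M$ and the ball are weak$^*$ compact. Milman's theorem \cite[Theorem 3.25]{rudin} says that if a subset of a locally convex space and its closed convex hull are both compact, then the subset contains all extreme points of the hull. Hence $Ext(X_\F^*)\subseteq M$.

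(b) We may assume $n\in A$. Take $F$ from Lemma \ref{maximal} and let $f=\sum_{i\in F}e_i^*$. Suppose that $\norm{f\pm h}\leq1$. Whenever $f(x)=\norm{x}$ we have $\bigl|\norm{x}\pm h(x)\bigr|\leq\norm{x}$, and so $h(x)=0$. This applies to $x=e_i$ for $i\in F$. For $j\notin F$ it applies to $x=e_j+\sum_{i\in F}e_i$, which has norm $|F|$ because $F$ is maximal. Hence $h=0$, and $f$ is extreme.
\end{proof}

\section{Isometries between duals of combinatorial spaces}\label{secIsom}

The next lemma uses only the invariance of the two norms under changes of signs.

\begin{lemma}\label{local}
Let $T:X_\F^*\to X_\G^*$ be an isometry and let $k\in\N$. If $f\in X_\F^*$ vanishes on $\supp T^{-1}e_k^*$, then $(Tf)(k)=0$. In particular, for all $n,k\in\N$,
\begin{equation}\label{transpose}
(T^{-1}e_k^*)(n)=0\iff (Te_n^*)(k)=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=T^{-1}e_k^*$ and $a=(Tf)(k)$, and for a scalar $t$ let
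$$
\varphi(t)=\norm{f-tu}=\norm{Tf-te_k^*}.
$$
Reversing the signs on $\supp u$ in the first expression gives $\varphi(t)=\varphi(-t)$. Reversing the sign of the $k$-th coordinate in the second gives $\varphi(t)=\varphi(2a-t)$. Hence $\varphi(t+2a)=\varphi(t)$ for all $t$. Since $\varphi(t)\geq|t|-\norm{f}$, this forces $a=0$.

Taking $f=e_n^*$ gives one implication in \eqref{transpose}. The other is the same statement for $T^{-1}$.
\end{proof}

\begin{theorem}[Brech, Ferenczi, Tcaciuc]\label{main}
If $\F$ and $\G$ are regular families and $T:X_\F^*\to X_\G^*$ is an isometry, then $Te_i^*=\theta_ie^*_{\pi(i)}$ for all $i\in\N$, where $\pi$ is a permutation of $\N$ and the $\theta_i$ are signs.
\end{theorem}

\begin{proof}
Both $T$ and $T^{-1}$ preserve extreme points. For $k\in\N$, let $A_k=\supp T^{-1}e_k^*$.

\emph{$A_k$ is finite.} By Proposition \ref{extreme}(b) there is $g\in Ext(X_\G^*)$ with $g(k)=1$. A change of sign shows that $g'=g-2e_k^*$ is extreme too. So $2T^{-1}e_k^*=T^{-1}g-T^{-1}g'$ has finite support, by Proposition \ref{extreme}(a).

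\emph{The nonzero entries of $T$ and $T^{-1}$ are signs.} Given $n$ and $k$, choose $f\in Ext(X_\F^*)$ agreeing with $e_n^*$ on $A_k$. Lemma \ref{local}, applied to $f-e_n^*$, gives $(Te_n^*)(k)=(Tf)(k)$. This is $0$ or a sign, because $Tf$ is extreme. By symmetry, $(T^{-1}e_k^*)(n)$ is also $0$ or a sign.

\emph{$A_k$ is a singleton.} For $n\in A_k$, the number $a_n=(Te_n^*)(k)$ is nonzero by \eqref{transpose}, so it is a sign. Hence $v=\sum_{n\in A_k}\overline{a_n}\,e_n^*$ differs from $T^{-1}e_k^*$ only by a change of signs, and
$$
|A_k|=\sum_{n\in A_k}\overline{a_n}\,a_n=(Tv)(k)\leq\norm{v}=\norm{T^{-1}e_k^*}=1.
$$

Thus each $T^{-1}e_k^*$ is a sign times some $e^*_{\rho(k)}$. By symmetry each $Te_i^*$ is a sign times some $e^*_{\pi(i)}$, and the maps $\pi$ and $\rho$ are inverse to each other.
\end{proof}

The statement for the spaces themselves follows by duality.

\begin{corollary}\label{predual}
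Let $\F$ and $\G$ be regular. Every isometry $X_\G\to X_\F$ is a signed permutation of the unit vectors, and the permutation carries $\G$ onto $\F$. Every isometry $X_\F^*\to X_\G^*$ is the adjoint of such a map.
\end{corollary}

\begin{proof}
Let $T$, $\pi$ and $(\theta_i)$ be as in Theorem \ref{main}, and define $S$ on $c_{00}$ by $Se_{\pi(i)}=\theta_ie_i$. For $f\in X_\F^*$, Lemma \ref{local} applied to $f-f(i)e_i^*$ gives $(Tf)(\pi(i))=\theta_if(i)$. So $(Tf)(y)=f(Sy)$ for $y\in c_{00}$, and taking the supremum over $\norm{f}\leq1$ gives $\norm{y}=\norm{Sy}$. Therefore $S$ extends to an isometry $X_\G\to X_\F$ with $S^*=T$. If $R:X_\G\to X_\F$ is any isometry, the choice $T=R^*$ yields $R=S$. Finally, a finite set $F$ is in $\F$ exactly when $\sum_{i\in F}e_i$ has norm $|F|$ in $X_\F$, and likewise for $\G$. Hence $F\in\F$ if and only if $\pi(F)\in\G$.
\end{proof}

\section{Final remarks}

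Spreading was used only in Lemma \ref{maximal}, whose conclusion says precisely that every singleton lies in the closure of $\FM$. Outside that lemma, neither the order nor the countability of $\N$ played any role. Defining $X_\F$ by the same formula for a family on an arbitrary set, we have therefore also proved the following.

\begin{corollary}\label{general}
Let $\F$ and $\G$ be compact hereditary families on an infinite set $\Gamma$, and suppose that every singleton belongs to $\overline{\FM}\cap\overline{\GM}$, the closures being taken in $\{0,1\}^\Gamma$. Then every isometry $X_\F^*\to X_\G^*$ is a signed permutation, and is the adjoint of an isometry $X_\G\to X_\F$.
\end{corollary}

Brech and Pi\~na \cite[Question 8]{bp} asked whether, under these hypotheses, all isometries between the duals are weak$^*$ continuous. Corollary \ref{general} shows that they are. For complex scalars and $\Gamma=\N$, see also \cite{fak}.

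Over the reals the hypothesis on maximal sets cannot be dropped, even for just one of the two families. The reason is the familiar isometry between $\ell_1^2$ and $\ell_\infty^2$.

\begin{example}
Let $\G$ consist of the subsets of $\N$ with at most one element, and let $\F=\G\cup\{\{1,2\}\}$. For real scalars,
$$
x\mapsto\bigl(x(1)+x(2),\,x(1)-x(2),\,x(3),\,x(4),\dots\bigr)
$$
is an isometry from $X_\F$ onto $X_\G=c_0$ which is not a signed permutation.
\end{example}

\begin{proof}
For real $s$ and $t$ we have $\max(|s+t|,|s-t|)=|s|+|t|$.
\end{proof}

Our argument relies on $T^{-1}$ throughout. It thus bypasses, and does not reprove, the intermediate result \cite[Proposition 9]{bft} on operators that are only assumed to send extreme points to extreme points.

\begin{thebibliography}{9}

\bibitem{abc} L. Antunes, K. Beanland and H. V. Chu, \emph{On the geometry of higher order Schreier spaces}, Illinois J. Math. \textbf{65} (2021), 47--69.

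\bibitem{bft} C. Brech, V. Ferenczi and A. Tcaciuc, \emph{Isometries of combinatorial Banach spaces}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4845--4854. Numbering as in arXiv:1907.06815.

\bibitem{bp} C. Brech and C. Pi\~na, \emph{Banach-Stone-like results for combinatorial Banach spaces}, Ann. Pure Appl. Logic \textbf{172} (2021). Numbering as in arXiv:2007.11071.

\bibitem{fak} M. Fakhoury, \emph{Isometries of $p$-convexified combinatorial Banach spaces}, arXiv:2305.13125.

\bibitem{gow} W. T. Gowers, \emph{Must an ``explicitly defined'' Banach space contain $c_0$ or $\ell_p$?}, Gowers's Weblog, 2009.

\bibitem{kw} N. J. Kalton and G. V. Wood, \emph{Orthonormal systems in Banach spaces and their applications}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 493--510.

\bibitem{lt} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I: Sequence Spaces}, Springer, 1977.

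\bibitem{rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{sz} A. Skorik and M. Zaidenberg, \emph{On isometric reflexions in Banach spaces}, arXiv:math/9512204.

\end{thebibliography}

\end{document}
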